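\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\gs}{\mathsf{GS}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Greedy}{\texttt{greedy}}
\newcommand{\SPG}{\texttt{sp-greedy}}
\newcommand{\TWG}{\texttt{tw-greedy}}

\title{A Simple Polylogarithmic Approximation for Robust $s$-$t$ Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the robust $s$-$t$ path problem, every edge of an $n$-vertex directed graph has a cost in each of $k$ scenarios, and we want an $s$-$t$ path whose largest scenario cost is as small as possible. Li, Xu and Zhang gave a randomized $O(\log n\log k)$-approximation that runs in $n^{O(\log n)}$ time. Their proof, like the later ones, rounds a relaxation of quasi-polynomial size and bounds the moments of the rounded solution.

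We give a short proof of their theorem that uses no relaxation and no probability. The algorithm is recursive greedy with a multiplicative weight for each scenario, and its analysis is one induction with a three-line inductive step. It is deterministic, needs only polynomial space, and has ratio $2(\lceil\log n\rceil+1)\log(2k)$. The same inductive step also gives their results for series-parallel graphs and graphs of bounded treewidth.
\end{abstract}

\section{Introduction}

A route often has to be fixed before its cost is known. If the possible outcomes are listed as $k$ scenarios, a cautious planner picks the route whose worst outcome is best. This is the robust $s$-$t$ path problem. The same question arises when $k$ agents with different costs must share one route, or when a route consumes $k$ different resources.

The problem goes back to Yu and Yang~\cite{YY98}. It has an FPTAS for constant $k$~\cite{ABV07}. For general $k$, Kasperski and Zieli\'nski showed that a ratio of $\log^{1-\delta}k$ is impossible for any $\delta>0$ unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\poly\log n})$~\cite{KZ09}. They also obtained a ratio of $\widetilde O(\sqrt n)$ from the flow LP, which nearly matches its integrality gap~\cite{KZ18}. The first polylogarithmic ratio is due to Li, Xu and Zhang~\cite{LXZ24}, whose main theorem is a randomized $O(\log n\log k)$-approximation in quasi-polynomial time. This is close to the $\widetilde\Omega(\log^2 n)$ hardness bound of Carlson, Makarychev and Mosenzon~\cite{CMM26a}.

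The proof in~\cite{LXZ24} has three stages. It unfolds the graph into a tree of size $n^{O(\log n)}$. It then solves an LP with a cost constraint for every subtree and scenario. Finally, it rounds the solution from the root down and bounds an exponential moment of the cost. Later work has generalized this plan. Bamas, Li and Rohwedder~\cite{BLR25} apply LP rounding to a large class of dynamic programs with packing constraints. For the $\ell_p$-norm objective, which is within a factor $2$ of ours when $p\ge\log k$, Makarychev, Ovsiankin and Tani~\cite{MOT24} round a Sum-of-Squares relaxation. Very recently, Carlson, Makarychev and Mosenzon~\cite{CMM26b} replaced that relaxation by a smaller convex program, whose rounding is analyzed with higher-order Bell numbers. Every earlier proof that we know of solves a relaxation and analyzes a randomized rounding of it.

\subsection{Our Contributions}

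We show that both of these steps can be dropped. We state the problem first, and then the results.

\paragraph{The Robust $s$-$t$ Path Problem.}
The input is a directed graph $G=(V,E)$ with $n$ vertices and $m$ edges, distinct vertices $s,t$ with $t$ reachable from $s$, and rational costs $c_i(e)\ge0$ for $i\in[k]$ and $e\in E$. Parallel edges are allowed. We seek an $s$-$t$ path $P$ minimizing $\max_i c_i(P)$, where $c_i(P)=\sum_{e\in P}c_i(e)$. We write $\opt$ for the minimum and $N$ for the length of the input. Logarithms are to base $2$. We assume $k\ge2$, since $k=1$ is the ordinary shortest path problem.

\paragraph{Main Result 1 (Theorem~\ref{thm:general}).}
On every directed graph, a deterministic algorithm achieves ratio $O(\log n\log k)$ in time $n^{\log n}\cdot\poly(N)$ and space $\poly(N)$.

\medskip

This implies the main theorem of~\cite{LXZ24}, with success probability $1$. The algorithm tries every middle vertex, solves the first half, raises the weights of the scenarios that this half has used, and then solves the second half. The proof rests on one observation: if a walk costs at most $1$ in every scenario, then raising the weights increases its weighted cost by at most the total weight added. No outside result is needed beyond the computation of one ordinary shortest path.

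\paragraph{Main Result 2 (Theorems~\ref{thm:sp} and~\ref{thm:tw}).}
On a series-parallel graph with a decomposition tree of height $D$, ratio $O(\min\{D,\log n\}\log k)$ can be achieved with $O(mk\log k)$ arithmetic operations. On a graph of treewidth at most $\ell$, ratio $O(\log n\log k)$ can be achieved in time $n^{O(\ell\log\ell)}\cdot\poly(N)$. Both algorithms are deterministic.

\medskip

These are by-products, and the proof of Main Result 1 does not use them. For these two classes,~\cite{LXZ24} solves an LP and reduces to a tree-labeling problem, respectively, and the second algorithm has exponent $O(\ell^2)$. We do not revisit the hardness results of that paper.

\subsection{Other Related Works}

\paragraph{Recursive Greedy.}
Recursing on a middle vertex is the idea of Savitch~\cite{Sav70}. Our recursion, in which the second half is solved given the answer for the first, is the recursive greedy method of Chekuri and P\'al~\cite{CP05} for maximizing a submodular function over walks. See~\cite{RZ26,Roh26} for recent developments. Their analysis uses diminishing marginal gains. We minimize a function with increasing marginal costs, and Lemma~\ref{lem:concat} takes the place of submodularity.

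\paragraph{Multiplicative Weights.}
Controlling a maximum load by a sum of exponentials is standard, for example in the online routing algorithm of Aspnes et al.~\cite{AAFPW97}. Young~\cite{You95} showed that randomized rounding can often be turned into a greedy algorithm that never solves the LP. Our argument is in this spirit. Its invariant is a deterministic counterpart of the level-by-level moment bound in~\cite{LXZ24}, which in turn comes from work on degree-bounded network design~\cite{GKLLVX,DKL23}. What we add is the observation that recursive greedy maintains such an invariant directly.

\subsection{Roadmap}

Section~\ref{sec:general} contains the whole proof of the main theorem. Sections~\ref{sec:sp} and~\ref{sec:tw} reuse its lemmas for series-parallel graphs and for graphs with bounded treewidth.

\section{General Graphs}
\label{sec:general}

This section proves the following theorem.

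\begin{theorem}
\label{thm:general}
There is a deterministic algorithm for robust $s$-$t$ path on directed graphs with approximation ratio $2(\lceil\log n\rceil+1)\log(2k)$. It runs in time $n^{\log n}\cdot\poly(N)$ and space $\poly(N)$.
\end{theorem}

We set up the weights in Section~\ref{sec:concepts}, give the algorithm in Section~\ref{sec:alg}, and analyze it in Section~\ref{sec:analysis}.

\subsection{Basic Concepts}
\label{sec:concepts}

We work with walks, and count their edges with multiplicity. Let $c(P)=(c_1(P),\dots,c_k(P))$, and let $\one$ be the all-ones vector. Vectors are compared coordinatewise. Set
\[
H:=\lceil\log n\rceil,\qquad \varepsilon:=\frac1{H+1}.
\]
A \emph{weight vector} is a vector $w\in\R_{\ge0}^k$, and its \emph{total weight} is $|w|:=\sum_i w_i$. Traversing a walk $P$ changes $w$ into the weight vector $w^P$ given by
\[
w^P_i:=w_i\prod_{e\in P}\bigl(1+\varepsilon c_i(e)\bigr).
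\]
Note that $w^P\ge w$, and that $w^{P_1P_2}=(w^{P_1})^{P_2}$ for a concatenation $P_1P_2$.

\subsection{Algorithm}
\label{sec:alg}

Algorithm~\ref{alg:greedy} looks for a $u$-$v$ walk with $2^h$ edges that keeps the total weight small. It returns $\bot$ if it finds no walk.

\begin{algorithm}[htb]
\caption{$\Greedy(u,v,h,w)$}
\label{alg:greedy}
\begin{algorithmic}[1]
\If{$h=0$}
  \State $\cC\gets$ the set of edges from $u$ to $v$.
\Else
  \State $\cC\gets\emptyset$.
  \For{each $x\in V$}
    \State $P_1\gets\Greedy(u,x,h-1,w)$; skip this $x$ if $P_1=\bot$.
    \State $P_2\gets\Greedy(x,v,h-1,w^{P_1})$; skip this $x$ if $P_2=\bot$.
    \State Add $P_1P_2$ to $\cC$.
  \EndFor
\EndIf
\State \Return a walk $P\in\cC$ minimizing $|w^P|$, or $\bot$ if $\cC=\emptyset$.
\end{algorithmic}
\end{algorithm}

\paragraph{The Complete Algorithm.}
Compute a shortest $s$-$t$ path for the single cost $\sum_i c_i$, and let $L$ be its length. If $L=0$, return this path. Otherwise, do the following for each guess $\gs=L/2^j$ with $j=0,1,\dots,\lfloor\log k\rfloor$, starting each time from the original instance.
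\begin{enumerate}
\item Delete every edge $e$ with $\max_i c_i(e)>\gs$, and divide all costs by $\gs$.
\item Add a loop of cost zero at $t$, and call $\Greedy(s,t,H,\one)$.
\item If a walk is returned, remove its cycles to obtain an $s$-$t$ path.
\end{enumerate}
Return the best of these paths under the original costs.

\subsection{Analysis}
\label{sec:analysis}

Fix a guess. Costs now refer to the scaled instance, so they all lie in $[0,1]$. We compare the weight added by the algorithm's walk with the weighted cost of a reference walk $Q$, measured at the \emph{starting} weights.

\begin{definition}
For $0\le h\le H$, let $\beta_h:=1/(H+1-h)$. A walk $P$ is \emph{$h$-good for $(w,Q)$} if
\[
|w^P|-|w|\le\beta_h\ip{w}{c(Q)}.
\]
\end{definition}

The numbers $\beta_h$ increase from $\beta_0=\varepsilon$ to $\beta_H=1$, and they satisfy $(1+\beta_h)\beta_{h-1}=\beta_h$. An $h$-good walk stays good if we increase $h$, or if we replace it by a walk with no larger $|w^P|$. The next lemma is the key step.

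\begin{lemma}
\label{lem:concat}
Let $1\le h\le H$ and $c(Q_2)\le\one$. If $P_1$ is $(h-1)$-good for $(w,Q_1)$ and $P_2$ is $h$-good for $(w^{P_1},Q_2)$, then $P_1P_2$ is $h$-good for $(w,Q_1Q_2)$.
\end{lemma}

\begin{proof}
Let $\Delta:=|w^{P_1}|-|w|$. Since $w^{P_1}-w\ge0$ and $c(Q_2)\le\one$, we have $\ip{w^{P_1}-w}{c(Q_2)}\le\Delta$. Therefore
\begin{align*}
|w^{P_1P_2}|-|w|
&\le \Delta+\beta_h\ip{w^{P_1}}{c(Q_2)} &&\text{[$P_2$ is $h$-good]}\\
&\le (1+\beta_h)\Delta+\beta_h\ip{w}{c(Q_2)} &&\text{[the bound above]}\\
&\le \beta_h\ip{w}{c(Q_1)}+\beta_h\ip{w}{c(Q_2)}. &&\text{[$P_1$ is $(h-1)$-good]}
\end{align*}
The last line uses $(1+\beta_h)\beta_{h-1}=\beta_h$.
\end{proof}

\begin{lemma}
\label{lem:greedy}
Let $0\le h\le H$, and let $Q$ be a $u$-$v$ walk with $2^h$ edges and $c(Q)\le\one$. For every weight vector $w$, the call $\Greedy(u,v,h,w)$ returns a $u$-$v$ walk that is $h$-good for $(w,Q)$.
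\end{lemma}

\begin{proof}
We use induction on $h$. It suffices to find one $h$-good walk in $\cC$. If $h=0$, then $Q$ is an edge in $\cC$, and $|w^Q|-|w|=\varepsilon\ip{w}{c(Q)}$.

If $h\ge1$, split $Q$ into equal halves $Q_1,Q_2$, and consider the iteration in which $x$ is the vertex between them. By induction, $P_1$ is $(h-1)$-good for $(w,Q_1)$, and $P_2$ is $(h-1)$-good, hence $h$-good, for $(w^{P_1},Q_2)$. By Lemma~\ref{lem:concat}, $P_1P_2\in\cC$ is $h$-good for $(w,Q)$.
\end{proof}

\begin{lemma}
\label{lem:cost}
If $c(Q)\le\one$ and $P$ is $H$-good for $(\one,Q)$, then $c_i(P)\le(H+1)\log(2k)$ for every $i\in[k]$.
\end{lemma}

\begin{proof}
Since $2^y\le1+y$ for $y\in[0,1]$, we have
\[
2^{\varepsilon c_i(P)}\le\prod_{e\in P}\bigl(1+\varepsilon c_i(e)\bigr)\le|\one^P|\le k+\ip{\one}{c(Q)}\le2k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $\opt\le L\le k\cdot\opt$. So if $L>0$, some guess satisfies $\opt\le\gs<2\,\opt$. For this guess, an optimal path $Q$ survives the deletion, and $c(Q)\le\one$ after scaling. It has at most $n-1\le2^H$ edges, and we pad it with the loop at $t$ to exactly $2^H$ edges. By Lemmas~\ref{lem:greedy} and~\ref{lem:cost}, $\Greedy(s,t,H,\one)$ returns a walk whose original cost is at most $(H+1)\log(2k)\cdot\gs$ in every scenario. Removing cycles raises no cost, so the ratio follows.

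The recursion has depth $H$, and each call makes at most $2n$ further calls. Thus each guess uses $O((2n)^H)=O(n^{\log n+2})$ calls. Every weight is a product of at most $2^H<2n$ factors $1+\varepsilon c_i(e)$, so it is a rational number of polynomial length. Hence each call takes $\poly(N)$ time and space, apart from its recursive calls.
\end{proof}

\section{Series-Parallel Graphs}
\label{sec:sp}

On a series-parallel graph there is no middle vertex to search for, and one pass over the decomposition tree suffices for each guess.

\begin{theorem}
\label{thm:sp}
Given a series-parallel graph with a decomposition tree of height $D$, a deterministic algorithm achieves ratio $2(\min\{D,\log n\}+1)\log(2k)$ using $O(mk\log k)$ arithmetic operations on numbers of polynomial length.
\end{theorem}

\subsection{Basic Concepts}

Each node of the decomposition tree is a \emph{block}, that is, a subgraph with a source and a sink. A leaf is a single edge, every other block is the series or parallel composition of its two or more children, and the root is $G$. Such a tree can be found in linear time~\cite{VTL82}. By a path of a block we mean a path from its source to its sink. A path of a parallel block is a path of one child. A path of a series block consists of one path of each child.

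We give each block a \emph{rank}, a variant of the Horton--Strahler number. A leaf has rank $0$. Any other block has the largest rank among its children, plus one if it is a series block and at least two children attain that rank. By induction, a block of rank $h$ has height at least $h$ and has a path with at least $2^h$ edges. Hence the rank of $G$ is at most $\min\{D,\log n\}$.

In this section, $H$ denotes the rank of $G$, and $\varepsilon$ and $\beta_h$ are defined from $H$ as before. Lemmas~\ref{lem:concat} and~\ref{lem:cost} hold for any $H$. They also hold for arbitrary multisets of edges in place of walks, with $P_1P_2$ read as the union with multiplicities. We need Lemma~\ref{lem:concat} for several pieces.

\begin{corollary}
\label{cor:chain}
Let $1\le h\le H$ and $c(Q_1\cdots Q_d)\le\one$, and put $w^{(j)}:=w^{P_1\cdots P_{j-1}}$. Suppose that $P_j$ is $(h-1)$-good for $(w^{(j)},Q_j)$ for each $j<d$, and that $P_d$ is $h$-good for $(w^{(d)},Q_d)$. Then $P_1\cdots P_d$ is $h$-good for $(w,Q_1\cdots Q_d)$.
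\end{corollary}

\begin{proof}
The case $d=1$ is trivial. For $d>1$, induction shows that $P_2\cdots P_d$ is $h$-good for $(w^{P_1},Q_2\cdots Q_d)$, and Lemma~\ref{lem:concat} applies.
\end{proof}

\subsection{Algorithm \& Analysis}

We keep the guessing, deletion and scaling of Section~\ref{sec:alg}, add no loop, and call $\SPG(G,\one)$. For a block $B$, the procedure $\SPG(B,w)$ works as follows.
\begin{itemize}
\item If $B$ is a leaf, return its edge, or $\bot$ if that edge was deleted.
\item If $B$ is a parallel block, call every child with $w$. Return the answer $P\neq\bot$ minimizing $|w^P|$, or $\bot$ if there is none.
\item If $B$ is a series block, list its children as $B_1,\dots,B_d$ with a child of largest rank last. For $j=1,\dots,d$, let $P_j:=\SPG(B_j,w^{P_1\cdots P_{j-1}})$. Return the path formed by all the $P_j$, or $\bot$ as soon as some $P_j=\bot$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
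Let $B$ have rank $h$, and let $Q$ be a path of $B$ with no deleted edge and $c(Q)\le\one$. We claim that $\SPG(B,w)$ returns a path that is $h$-good for $(w,Q)$, for every $w$. For a leaf this holds with equality. For a parallel block, apply induction to the child containing $Q$. For a series block, $h\ge1$, the children $B_1,\dots,B_{d-1}$ have rank at most $h-1$, and $B_d$ has rank at most $h$. So induction and Corollary~\ref{cor:chain} prove the claim. Lemma~\ref{lem:cost}, applied for a guess in $[\opt,2\,\opt)$, gives the ratio.

For each guess, each of the $O(m)$ blocks is called at most once. If a call returns $w^P$ together with a pointer to $P$, the work is $O(k)$ operations per block. Each weight is a product of at most $m$ factors. The value $L$ is computed by one more pass over the tree.
\end{proof}

\section{Graphs with Bounded Treewidth}
\label{sec:tw}

Treewidth refers to the underlying undirected graph. When it is small, we split the path at a balanced separator instead of a middle vertex.

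\begin{theorem}
\label{thm:tw}
On directed graphs of treewidth at most $\ell$, where $\ell\ge2$, a deterministic algorithm achieves ratio $2(\lceil\log n\rceil+1)\log(2k)$ in time $n^{O(\ell\log\ell)}\cdot\poly(N)$.
\end{theorem}

\subsection{Basic Concepts}

We use one standard fact~\cite{RS86}. If $G$ has treewidth at most $\ell$ and $C\subseteq V$, then there is a set $S\subseteq C$ with $|S|\le\ell+1$ such that every connected component of the undirected graph underlying $G[C\setminus S]$ has at most $|C|/2$ vertices.

For nonempty $C$, let $S(C)$ be the first such set found by exhaustive search. The \emph{parts} of $C$ are the vertex sets of these components, together with the empty set. The \emph{rank} of a set $C$ is $\lceil\log(|C|+1)\rceil$, so every part of $C$ has smaller rank than $C$. We again set $H:=\lceil\log n\rceil$.

\subsection{Algorithm \& Analysis}

We follow Section~\ref{sec:alg}, add no loop, and call $\TWG(s,t,V\setminus\{s,t\},\one)$. For distinct $u,v\notin C$, the procedure $\TWG(u,v,C,w)$ builds a set of candidate walks. It returns a candidate $P$ minimizing $|w^P|$, or $\bot$ if there is none.
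\begin{itemize}
\item If $C=\emptyset$, the candidates are the edges from $u$ to $v$.
\item Otherwise, try every sequence $u=x_0,x_1,\dots,x_d=v$ in which $d\ge1$ and $x_1,\dots,x_{d-1}$ are distinct vertices of $S(C)$. For $j=1,\dots,d$, put $w^{(j)}:=w^{P_1\cdots P_{j-1}}$ and call $\TWG(x_{j-1},x_j,C',w^{(j)})$ for every part $C'$ of $C$. Let $P_j$ be the answer minimizing $|(w^{(j)})^{P_j}|$, and abandon the sequence if all answers are $\bot$. If the sequence is completed, $P_1\cdots P_d$ is a candidate.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $C$ have rank $h\le H$, and let $Q$ be a simple $u$-$v$ path with all inner vertices in $C$ and $c(Q)\le\one$. We claim that $\TWG(u,v,C,w)$ returns a walk that is $h$-good for $(w,Q)$, for every $w$. If $C=\emptyset$, then $Q$ is itself a $0$-good candidate. Otherwise, cut $Q$ at its vertices in $S(C)$ into $Q_1,\dots,Q_d$, and consider the sequence formed by their endpoints. The inner vertices of each $Q_j$ lie in a single part of $C$. By induction, $P_j$ is therefore $(h-1)$-good for $(w^{(j)},Q_j)$. Corollary~\ref{cor:chain} proves the claim. The set $V\setminus\{s,t\}$ has rank at most $H$, so Lemma~\ref{lem:cost} gives the ratio as before.

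A call on $C$ tries at most $3(\ell+1)!$ sequences, each with at most $\ell+2$ steps. It thus makes at most $R:=3(\ell+2)!$ calls on each part of $C$. The sets and their parts form a tree of depth at most $H$. The nonempty sets on each level are disjoint, so this tree has $O(nH)$ nodes. Each node receives at most $R^H=n^{O(\ell\log\ell)}$ calls. Finding a separator takes $n^{\ell+1}\cdot\poly(N)$ time, and each weight is a product of at most $(\ell+2)^H=n^{O(\log\ell)}$ factors. The time bound follows.
\end{proof}

\section{Conclusion}

The $O(\log n\log k)$-approximation for robust $s$-$t$ path follows from recursive greedy and one inequality about concatenated walks. In this proof, the factor $\log n$ is the depth of the recursion, and the factor $\log k$ is the price of bounding a maximum by a sum of exponentials.

The running time on general graphs is quasi-polynomial because a pair of vertices is solved afresh for every weight vector that reaches it. To our knowledge, it remains open whether a polylogarithmic ratio can be achieved in polynomial time.

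\end{document}
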